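\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Signed Volumes and the Cheeger Inequality\\ for Simplicial Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parzanchevski, Rosenthal and Tessler proved that the spectral gap of a
simplicial complex with a complete skeleton is at most its Cheeger constant.
We derive this inequality from a single determinant. The blocks of a
partition are placed at the corners of a simplex, and each cell of
codimension one is assigned the signed volume of the cone joining it to the
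center of mass. Three elementary properties of determinants then give the
theorem. Two such placements give the high dimensional Mixing Lemma of the
same authors.
\end{abstract}

\section{Introduction}

The spectral gap of a graph is a lower bound for its Cheeger constant
\cite{AM85}, and the reason fits in one sentence: put the two sides of a cut
at the two ends of a segment, and test the Laplacian on the signed distance
from the center of mass. Parzanchevski, Rosenthal and Tessler \cite{PRT16}
extended the inequality to simplicial complexes. In this paper we show that
the same sentence proves their theorem, once the segment is replaced by a
simplex and distance by volume.

\subsection{The Cheeger inequality}

Let $X$ be a simplicial complex of dimension $d\geq1$ on a set $V$ of $n$
vertices. We say that $X$ has a \emph{complete skeleton} if all subsets of
$V$ of size at most $d$ are cells. Given disjoint sets
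$A_0,\ldots,A_d\subseteq V$, let $F(A_0,\ldots,A_d)$ be the set of $d$-cells
of $X$ which meet every $A_i$.

\begin{defn}[\cite{PRT16}]
The \emph{Cheeger constant} of $X$ is
\[
h(X)=\min\frac{n\,|F(A_0,\ldots,A_d)|}{|A_0|\cdots|A_d|},
\]
where $A_0,\ldots,A_d$ runs over the partitions of $V$ into $d+1$ nonempty
blocks.
\end{defn}

The \emph{spectral gap} $\lambda(X)$ is the least eigenvalue of Eckmann's
upper Laplacian $\Delta^+$ on the space $Z_{d-1}$ of $(d-1)$-cycles. These
notions are recalled in Section~\ref{sec:notation}.

\begin{thm}[Cheeger Inequality, \cite{PRT16}]\label{thm:cheeger}
Every finite complex $X$ with a complete skeleton satisfies
$\lambda(X)\leq h(X)$.
\end{thm}

For $d=2$ the whole proof can be drawn. Put the vertices of $A_0,A_1,A_2$ at
the three corners of a triangle of area one, let $o$ be their center of
mass, and let $f(u,v)$ be the signed area of the triangle $ouv$. Signed area
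is affine in $u$ and vanishes at $u=o$, so $\sum_u f(u,v)=0$ and $f$ is a
cycle. The sum of $f$ around a triangle is the signed area of that triangle,
which is $\pm1$ on $F(A_0,A_1,A_2)$ and zero on the other triangles of $X$.
Finally, $o$ cuts the big triangle into pieces of areas $|A_i|/n$, whence
$\|f\|^2=|A_0||A_1||A_2|/n$. The Rayleigh quotient of $f$ is therefore the
ratio in the definition of $h$. The proof for general $d$ is no longer: it
consists of Proposition~\ref{prop:cone} and one line in
Section~\ref{sub:cheeger}.

\subsection{Mixing}

The second main theorem of \cite{PRT16} extends the Expander Mixing Lemma
\cite{AC88}. It concerns sets which need not cover $V$.

\begin{thm}[Mixing Lemma, \cite{PRT16}]\label{thm:mixing}
Let $X$ be a finite $d$-complex with a complete skeleton, let
$\alpha\in\mathbb{R}$, and put
$\rho_\alpha=\big\|(\alpha I-\Delta^+)|_{Z_{d-1}}\big\|$. Then all disjoint
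sets $A_0,\ldots,A_d\subseteq V$ satisfy
\[
\left|\,|F(A_0,\ldots,A_d)|-\frac{\alpha\,|A_0|\cdots|A_d|}{n}\right|
\leq\rho_\alpha\,\big(|A_0|\cdots|A_d|\big)^{\frac{d}{d+1}}.
\]
\end{thm}

The usual choice of $\alpha$ is the average degree of a $(d-1)$-cell. We
prove the theorem in Section~\ref{sub:mixing}, by completing
$A_0,\ldots,A_d$ to a partition in two ways and pairing the two resulting
cycles.

\subsection{Earlier proofs}

The proof of Theorem~\ref{thm:cheeger} in \cite[\S4.1]{PRT16} defines a test
form by cases, in terms of signs of permutations. One signed computation
shows that the form is a cycle. Another finds its coboundary, according to
the ways in which a cell can meet the blocks. Our cycle is a scalar multiple
of theirs, and its norm is found by the same count. What we add is its
description as a volume, which makes both signed computations unnecessary.
The Mixing Lemma has a separate proof in \cite[\S4.3]{PRT16}, resting on
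identities for the lower Laplacian and for the complement of $X$.

Gundert and Szedl\'ak \cite{GS15} gave two further proofs. These apply to
arbitrary skeletons and yield refinements which we do not address. The first
starts from the form of \cite{PRT16} and the computation of its coboundary,
and then estimates its projection onto the cycles. The second compares $X$
with its completion, and is the shortest earlier route to
Theorem~\ref{thm:cheeger} that we know of. Even for a complete skeleton it
has three ingredients: the splitting of a form into a cycle and a coboundary
killed by $\Delta^+$, the spectrum of the complete complex, and a case
analysis of the coboundary of an indicator form. The proof given here uses
none of them. Theorem~\ref{thm:cheeger} is also a special case of an
inequality of Golubev and Parzanchevski \cite{GP19}, which involves the
Laplacians of all dimensions below $d$, and of a persistent version due to
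Botnan and Dong \cite{BD26}, which builds on the form of \cite{PRT16}.

The geometry we use is classical. Writing a volume as a signed sum of cones
is, in the plane, the shoelace formula. Euclidean volumes were studied
alongside high dimensional cuts by Newman and Rabinovich \cite{NR10}, and
alongside coboundaries by Barkan-Vered, Bennett and Nayyeri \cite{BBN23}.

\bigskip

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:cone}
introduces the determinant. Both theorems are deduced in
Section~\ref{sec:proofs}, and Section~\ref{sec:open} raises a question which
the argument suggests.

\section{Notations and definitions}\label{sec:notation}

From now on $X$ has a complete skeleton. The conventions are those of
\cite{Eck44,PRT16}. We write $X^j$ for the set of cells with $j+1$ vertices.
A \emph{$j$-form} is a real function of the ordered $j$-cells which changes
sign when two vertices are exchanged. The inner product of two $j$-forms is
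$\langle f,f'\rangle=\sum_{\sigma\in X^j}f(\sigma)f'(\sigma)$, where each
cell is taken once, in any order of its vertices.

The \emph{boundary} of a $j$-form $f$ is
\[
(\partial_jf)(v_1,\ldots,v_j)=\sum_v f(v,v_1,\ldots,v_j),
\]
where $v$ runs over the vertices for which $\{v,v_1,\ldots,v_j\}\in X^j$.
The space of \emph{$(d-1)$-cycles} is $Z_{d-1}=\ker\partial_{d-1}$. The
adjoint of $\partial_d$ is the \emph{coboundary}
\begin{equation}\label{eq:coboundary}
(\partial_d^*f)(v_0,\ldots,v_d)
=\sum_{j=0}^d(-1)^jf(v_0,\ldots,\widehat{v_j},\ldots,v_d),
\end{equation}
where the hat marks an omitted entry. The \emph{upper Laplacian}
$\Delta^+=\partial_d\partial_d^*$ is self-adjoint and preserves $Z_{d-1}$.

\begin{defn}
The \emph{spectral gap} of $X$ is
$\lambda(X)=\min\Spec\big(\Delta^+|_{Z_{d-1}}\big)$. Equivalently,
\begin{equation}\label{eq:rayleigh}
\lambda(X)=\min_{0\neq f\in Z_{d-1}}\frac{\|\partial_d^*f\|^2}{\|f\|^2}.
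\end{equation}
\end{defn}

\section{Properties of the cone form}\label{sec:cone}

A \emph{placement} is a map $p\colon V\to\mathbb{R}^{d+1}$ such that the
coordinates of each $p(v)$ add up to $1$. The coordinates of its center of
mass $o=\frac1n\sum_{v\in V}p(v)$ then add up to $1$ as well. A partition
$A_0,\ldots,A_d$ of $V$ gives a placement by sending all of $A_i$ to the
standard basis vector $e_i$, and in this case
$o=\frac1n(|A_0|,\ldots,|A_d|)$.

\begin{defn}
The \emph{cone form} $f_p$ and the \emph{volume} $g_p$ of a placement $p$
are
\[
f_p(v_1,\ldots,v_d)=\det\big(o,p(v_1),\ldots,p(v_d)\big),\qquad
g_p(v_0,\ldots,v_d)=\det\big(p(v_0),\ldots,p(v_d)\big).
\]
\end{defn}

If $p$ comes from a partition, the columns in $g_p$ are standard basis
vectors, so that
\begin{equation}\label{eq:volume}
g_p(\tau)=\pm1\ \text{ if $\tau$ meets every block,}\qquad
g_p(\tau)=0\ \text{ otherwise.}
\end{equation}

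\begin{prop}\label{prop:cone}
Let $p$ be a placement. Then
\begin{enumerate}
\item $f_p\in Z_{d-1}$.
\item $\partial_d^*f_p=g_p$.
\item If $p$ comes from a partition $A_0,\ldots,A_d$, then
$\|f_p\|^2=|A_0|\cdots|A_d|/n$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The skeleton is complete and a repeated vertex makes the determinant
vanish, so the sum defining the boundary may be taken over all $v\in V$. By
linearity in the second column,
\[
(\partial_{d-1}f_p)(v_2,\ldots,v_d)
=\det\big(o,\,n\cdot o,\,p(v_2),\ldots,p(v_d)\big)=0.
\]

(2) In the following square matrix of order $d+2$, the first row is the sum
of the others. Expanding along that row gives
\[
0=\det\begin{pmatrix}1&1&\cdots&1\\ o&p(v_0)&\cdots&p(v_d)\end{pmatrix}
=g_p(v_0,\ldots,v_d)-(\partial_d^*f_p)(v_0,\ldots,v_d).
\]

(3) For $f_p(\sigma)$ to be nonzero, the $d$ vertices of $\sigma$ must lie
in different blocks. If $A_i$ is the block they miss, then $|f_p(\sigma)|$
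is the $i^{\mathrm{th}}$ coordinate of $o$. Hence
\[
\|f_p\|^2=\sum_{i=0}^d\frac{|A_i|^2}{n^2}\prod_{j\neq i}|A_j|
=\frac{|A_0|\cdots|A_d|}{n}.\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{The Cheeger inequality}\label{sub:cheeger}

\begin{proof}[Proof of Theorem \ref{thm:cheeger}]
Let $p$ come from a partition $A_0,\ldots,A_d$ which attains $h(X)$. By
\eqref{eq:rayleigh}, Proposition~\ref{prop:cone} and \eqref{eq:volume},
\[
\lambda(X)\leq\frac{\|\partial_d^*f_p\|^2}{\|f_p\|^2}
=\frac{|F(A_0,\ldots,A_d)|}{|A_0|\cdots|A_d|/n}=h(X).\qedhere
\]
\end{proof}

\subsection{The Mixing Lemma}\label{sub:mixing}

We first compute the inner product of the cone forms of two placements
$p,q$. Consider the complete $d$-complex on $V$, which has the same
$(d-1)$-forms as $X$. In that complex $\partial_dg_p=nf_p$, by linearity in
the first column, and $\partial_d^*f_q=g_q$, by
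Proposition~\ref{prop:cone}(2). Adjointness therefore gives
\begin{equation}\label{eq:pairing}
n\,\langle f_p,f_q\rangle=\sum_{\tau\in\binom{V}{d+1}}g_p(\tau)g_q(\tau).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:mixing}]
Put $P=|A_0|\cdots|A_d|$. If $P=0$ both sides vanish, so assume that $P>0$.
Number the sets so that $A_0$ and $A_d$ are the two largest. Then
$\sqrt{|A_0||A_d|}\geq P^{1/(d+1)}$.

Let $R=V\setminus\bigcup_iA_i$. Let $p$ come from the partition obtained by
adding $R$ to $A_0$, and $q$ from the one obtained by adding $R$ to $A_d$.
By \eqref{eq:volume}, $g_p(\tau)\neq0$ forces $\tau$ to meet
$A_1,\ldots,A_d$, and $g_q(\tau)\neq0$ forces it to meet $A_0$. Conversely,
a set $\tau$ of $d+1$ vertices which meets every $A_i$ avoids $R$, so that
$g_p(\tau)=g_q(\tau)=\pm1$. Thus $g_pg_q$ is the indicator function of the
$P$ sets of size $d+1$ which meet every $A_i$. By
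Proposition~\ref{prop:cone}(2) and \eqref{eq:pairing},
\[
\langle\Delta^+f_p,f_q\rangle=\sum_{\tau\in X^d}g_p(\tau)g_q(\tau)
=|F(A_0,\ldots,A_d)|,\qquad\langle f_p,f_q\rangle=\frac{P}{n}.
\]
Since $f_p$ is a cycle, it follows that
\begin{equation}\label{eq:sharp}
\left|\,|F(A_0,\ldots,A_d)|-\frac{\alpha P}{n}\right|
=\big|\langle(\Delta^+-\alpha I)f_p,f_q\rangle\big|
\leq\rho_\alpha\|f_p\|\,\|f_q\|.
\end{equation}
By Proposition~\ref{prop:cone}(3),
\begin{equation}\label{eq:norms}
\|f_p\|^2=\frac{|A_0\cup R|}{n}\cdot\frac{P}{|A_0|},\qquad
\|f_q\|^2=\frac{|A_d\cup R|}{n}\cdot\frac{P}{|A_d|},
\end{equation}
and so $\|f_p\|\,\|f_q\|\leq P/\sqrt{|A_0||A_d|}\leq P^{d/(d+1)}$.
\end{proof}

\begin{rem*}
Formulas \eqref{eq:sharp} and \eqref{eq:norms} hold for any numbering of the
sets. Together they give the sharper estimate which is stated without proof
at the end of \cite[\S4.3]{PRT16} (arXiv version).
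\end{rem*}

\section{An open question}\label{sec:open}

\paragraph{A lower Cheeger inequality for volumes.}
By \eqref{eq:pairing}, the least Rayleigh quotient of a nonzero cone form is
\[
\nu(X)=\min_p\;\frac{n\sum_{\tau\in X^d}g_p(\tau)^2}
{\sum_{\tau\in\binom{V}{d+1}}g_p(\tau)^2},
\]
where $p$ runs over the placements whose image spans $\mathbb{R}^{d+1}$.%
\footnote{The quotient is a continuous function of the subspace of
$\mathbb{R}^V$ spanned by the coordinates of $p$. These subspaces are those
of dimension $d+1$ which contain the constants. They form a compact set, so
the minimum is attained.}
Our proof shows that $\lambda(X)\leq\nu(X)\leq h(X)$. For graphs
$\nu=\lambda$, which is a formula of Fiedler \cite{Fie75}.

In higher dimension no bound $C\cdot h^m\leq\lambda$ holds in general,
because the five-vertex M\"obius strip has $\lambda=0<h$
\cite[\S4.2]{PRT16}. This obstruction disappears when $\lambda$ is replaced
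by $\nu$. Indeed, suppose that $g_p$ vanishes on $X^d$ and that
$p(v_0),\ldots,p(v_d)$ is a basis. Put a vertex $v$ in $A_i$ if $i$ is the
least index for which $p(v)$ lies in the span of $p(v_0),\ldots,p(v_i)$.
Vertices from different blocks have linearly independent images, so
$F(A_0,\ldots,A_d)$ is empty. Thus $\nu(X)=0$ implies $h(X)=0$.

\begin{description}
\item[Question:] Are there $C,m>0$, depending only on $d$ and on the maximal
degree of a $(d-1)$-cell, such that $C\cdot h(X)^m\leq\nu(X)$ whenever $X$
has a complete skeleton?
\end{description}

\end{document}
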